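\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definer}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dotleq}{\mathrel{\dot{\leq}}}

\begin{document}
\title{The Optimal Diversity-Multiplexing Tradeoff of the Fading Interference Channel under Weak and Moderate Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-user single-antenna Rayleigh fading interference channel with channel state information at the receivers only. For equal multiplexing rates, we determine the optimal diversity-multiplexing tradeoff (DMT) in closed form at every weak interference level, which was the remaining open case. Under moderate interference, we determine the optimal DMT for every pair of rates and show that the two-message, fixed-power-split Han--Kobayashi scheme falls short of it. For unequal rates under weak interference, we obtain the optimal rate region explicitly outside an intermediate band of diversity orders; this region can have infinitely many edges. The codes superimpose many partially loaded layers, and the converses combine the constraints that different fading states impose on one codebook.
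\end{abstract}

\section{Introduction}
When the transmitters of a two-user Gaussian interference channel (IC) know the channel, the Han--Kobayashi (HK) scheme \cite{HK} with one public and one private message per user comes within one bit of capacity \cite{ETW}. The power of the private message is matched to the strength of the cross link. Under slow fading without transmit channel state information (CSI) this is no longer possible. The diversity-multiplexing tradeoff (DMT) \cite{ZT} computed from \cite{ETW} by Akuiyibo and L\'ev\^eque \cite{AL} is then only an outer bound.

Let $\alpha$ be the ratio, in dB, of the interference-to-noise ratio to the signal-to-noise ratio (SNR). Ak\c{c}aba and B\"olcskei \cite{AB} showed that a two-message HK scheme with a fixed power split, with joint decoding as a special case, is DMT-optimal for $\alpha\ge1$. For equal rates they proved the same under \emph{moderate} interference, $2/3\le\alpha<1$. They left open the DMT under \emph{weak} interference, $\alpha<2/3$, and the optimality of their scheme for unequal rates under moderate interference.

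The closest further work is that of Raja and Viswanath \cite{RV}. Using the compound IC of Raja, Prabhakaran, and Viswanath \cite{RPV}, they proved that multilevel superposition coding is DMT-optimal, but did not evaluate the resulting DMT. They computed the equal-rate performance of two levels, and showed by an example that neither two levels nor the worst-case-state outer bound is tight in general. For $\alpha=1/2$ and diversity order $3/8$, they placed the optimal rate between $55/152\approx0.3618$ and a numerical bound of $0.3667$. Weng and Tuninetti \cite{WT} gave inner and outer bounds for asymmetric networks, which meet for some parameters. The Z-channel is treated in \cite{RV,NSNE}, and the multiple-antenna IC in \cite{KV}.

This paper makes the following contributions.
\begin{itemize}
\item For equal rates, we give the optimal DMT in closed form for all $\alpha\le2/3$ (Theorem~\ref{th:sym}). Together with \cite{AB}, this settles the equal-rate DMT for every $\alpha$. In the example above, the optimal rate is $11/30$.
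\item Under moderate interference, we give the optimal DMT for all rate pairs (Theorem~\ref{th:stair} and Proposition~\ref{pr:easy}). The scheme of \cite{AB} does not achieve it (Proposition~\ref{pr:hk}).
\item Under weak interference, we give the region of rate pairs explicitly for every diversity order $d$ outside the band
\begin{equation}\label{band}
\max\{(1-\alpha)/2,\;1-4\alpha/3\}<d<1-8\alpha/7
\end{equation}
(Theorems~\ref{th:stair} and~\ref{th:inf}, and Proposition~\ref{pr:easy}). For unequal rates inside this band, we have only a variational description.
\end{itemize}
The variational description (Theorem~\ref{th:var}) is a form of the result of \cite{RV,RPV}, for which we give a short direct proof. Our main work is to solve it.

\subsubsection*{Notation}
Logarithms are to base $2$, $(x)^+=\max\{x,0\}$, and $\rho$ is the SNR. The symbols $\doteq$ and $\dotleq$ compare exponents of $\rho$, and $\mathsf h$ is differential entropy. A condition involving $i$ and $j$ is imposed for both $(i,j)=(1,2)$ and $(i,j)=(2,1)$.

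\subsubsection*{System model}
We use the model of \cite{AB} with $0<\alpha<1$. Receiver $i$ observes
\[
\vy_i=\sqrt{\rho}\,h_{ii}\vx_i+\sqrt{\rho^{\alpha}}\,h_{ji}\vx_j+\vz_i\in\mathbb C^N .
\]
The four fading coefficients are independent $\mathcal{CN}(0,1)$ variables, and $\vz_i\sim\mathcal{CN}(\mathbf 0,\mathbf I_N)$. Receiver $i$ knows $(h_{ii},h_{ji})$. The transmitters know only the statistics. The codewords $\vx_i$ are independent, uniform on codebooks $\mathcal C_i$, and satisfy $\|\vx_i\|^2\le N$.

\subsubsection*{Performance metric}
A scheme specifies a block length $N$, codebooks, and decoders for each $\rho$. It has multiplexing rates $\vr=(r_1,r_2)$ if $\log|\mathcal C_i|/(N\log\rho)\to r_i$. Let $P(E)$ be the larger of the two error probabilities, averaged over the fading. For $\vr\ne\mathbf 0$, the optimal DMT $d^*(\vr)$ is the supremum of $\liminf_{\rho\to\infty}(-\log P(E)/\log\rho)$ over all such schemes. The block length may depend on $\rho$.

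\section{A Variational Description of the DMT}

\subsection{Rate profiles}
\begin{definer}
A \emph{profile} is a nondecreasing, $1$-Lipschitz function on $\mathbb R$ that vanishes on $(-\infty,0]$. For $0\le d<1$, put $m=1-d$. The region $\cR(d)$ consists of the pairs $\vr$ for which there are profiles $f_1,f_2$ with $f_i(x)=r_i$ for $x\ge m$ and
\begin{equation}\label{P}
\big[r_i-f_i(m+s-t)\big]+\big[f_j(\alpha-s)-f_j(\alpha-s-t)\big]\le t
\end{equation}
for all $s\in[0,d]$ and $t\ge0$.
\end{definer}

One may think of $f_i(x)$ as the rate carried by the top $x$ signal levels of user $i$. In state $s$, the direct and cross links have exponents $m+s$ and $\alpha-s$. Condition \eqref{P} says that the lowest $t$ levels above the noise carry rate at most $t$.

The region $\cR(d)$ is convex and symmetric. It is closed under decreasing a rate, since $f_i$ may be scaled down. It contains all $\vr\ge\mathbf 0$ with $r_1+r_2\le m$, by taking $f_i(x)=r_i\min\{x^+,m\}/m$.

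\begin{theorem}\label{th:var}
For $\vr\neq\mathbf 0$,
\[
d^*(\vr)=\sup\{d\in[0,1):\vr\in\cR(d)\},\qquad \sup\emptyset=0 .
\]
If $\vr\in\cR(d)$ and $0<\zeta<1$, then diversity order $d-4\zeta$ is achievable with the fixed block length $N=\lceil2/\zeta^2\rceil$.
\end{theorem}

\begin{IEEEproof}
\emph{Converse.} Suppose a scheme has diversity order greater than $d\in[0,1)$. We show that $\vr\in\cR(d)$. Put
\[
I_i(x)=\frac{I(\vx_i;\rho^{x/2}\vx_i+\vz)}{N\log\rho},\qquad \vz\sim\mathcal{CN}(\mathbf 0,\mathbf I_N).
\]
This function is nondecreasing, $0\le I_i\le r_i+o(1)$, and $I_i(0)\le1/\log\rho$. It is $1$-Lipschitz, because for $\gamma\ge1$
\[
\mathsf h(\sqrt\gamma\rho^{x/2}\vx_i+\vz)\le \mathsf h(\sqrt\gamma\rho^{x/2}\vx_i+\sqrt\gamma\vz)=\mathsf h(\rho^{x/2}\vx_i+\vz)+N\log\gamma .
\]
By the Arzel\`a--Ascoli theorem, $I_1$ and $I_2$ converge along a sequence $\rho\to\infty$ to profiles $f_i\le r_i$.

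Fix $s\in[0,d]$, and let $a=m+s$ and $b=\alpha-s$. Write $\vy_i=g\vx_i+g'\vx_j+\vz_i$. The event
\[
\rho^a\le|g|^2\le2\rho^a,\qquad \rho^b\le|g'|^2\le2\rho^b
\]
has probability at least $e^{-4}\rho^{-d}$. It therefore contains, for each $\rho$, a realization whose conditional error probability is $o(1)$. Fix this realization. Fano's inequality gives $I(\vx_i;\vy_i)\ge(r_i-o(1))N\log\rho$. Since $I(\vx_i;\vy_i)\le I(\vx_i;\vy_i|\vx_j)$, the case $s=0$ yields $f_i(m)=r_i$.

For $t\ge0$, let $\vu_i=\rho^{(a-t)/2}\vx_i+\vz'$ and $\vu_j=\rho^{(b-t)/2}\vx_j+\vz''$, with fresh independent unit-variance noises. Subtracting multiples of $\vu_i$ and $\vu_j$ from $\vy_i$ leaves Gaussian noise of variance at most $1+4\rho^t$ per entry. Hence
\begin{align*}
I(\vx_i;\vy_i)+I(\vx_j;\vy_i|\vx_i)&\le I(\vx_i,\vx_j;\vu_i,\vu_j,\vy_i)\\
&\le I(\vx_i;\vu_i)+I(\vx_j;\vu_j)+N\log(1+4\rho^t).
\end{align*}
Dividing by $N\log\rho$ and passing to the limit gives $r_i+f_j(b)\le f_i(a-t)+f_j(b-t)+t$. This is \eqref{P}.

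\emph{Achievability.} Let $f_1,f_2$ witness $\vr\in\cR(d)$. We may assume $d>4\zeta$. Put $\sigma=1+\zeta$, and choose an integer $K$ with $\omega=m/K\le\zeta^2/4$. User $i$ sends the sum of $K$ layers. Layer $k\in\{0,\dots,K-1\}$ has its own codebook of
\[
\big\lceil\rho^{N[f_i((k+1)\omega)-f_i(k\omega)]}\big\rceil
\]
codewords. Their entries are independent and uniform on the disk of radius $K^{-1}\rho^{-\sigma k\omega/2}$. The power constraint holds, and the multiplexing rate is $r_i$.

Outside an event of probability $\dotleq\rho^{-(d-4\zeta)}$, we have
\[
|h_{ii}|^2\le\rho^{\zeta},\qquad |h_{ji}|^2\le\rho^{\alpha\zeta},\qquad |h_{ii}h_{ji}|^2\ge\rho^{-(d-4\zeta)} .
\]
Define $a,b$ by $\rho|h_{ii}|^2=\rho^{\sigma a}$ and $\rho^\alpha|h_{ji}|^2=\rho^{\sigma b}$. Then $a\le1$, $b\le\alpha$, and $a+b\ge m+\alpha+\zeta$. Thus $s=\alpha-b$ lies in $[0,d]$, and $a\ge m+s+\zeta$.

Let $l_0=\min\{K,\lfloor b^+/\omega\rfloor\}$. The layers $l\ge l_0$ of user $j$ arrive with total amplitude at most $\rho^{\sigma\omega/2}$. Receiver $i$ tests all choices of its own $K$ layers and the first $l_0$ layers of user $j$. A choice passes if, after it is subtracted from $\vy_i$, every entry has modulus at most $2\rho^{\sigma\omega/2}$. The receiver outputs the message of user $i$ from any passing choice. The true choice passes except with probability at most $N\exp(-\rho^{\sigma\omega})$.

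Consider the choices whose first wrong layer of user $i$ is $k$ and whose first wrong layer of user $j$ is $l$. Here $l=l_0$ means that no tested layer of user $j$ is wrong. Put $t=\max\{a-k\omega,b-l\omega\}$ if $l<l_0$, and $t=a-k\omega$ otherwise. Then $t\ge\zeta$. There are at most $4^K\rho^{N\nu}$ such choices, where
\[
\nu=r_i-f_i(k\omega)+f_j(l_0\omega)-f_j(l\omega)\le t .
\]
The inequality follows from \eqref{P}, since $k\omega\ge m+s-t$ and, if $l<l_0$, also $b-t\le l\omega<l_0\omega\le b$.

If such a choice and the true choice both pass, their received signals differ by at most $4\rho^{\sigma\omega/2}$ in every entry. This difference contains an independent codeword that is uniform on a disk of radius $K^{-1}\rho^{\sigma t/2}$. The probability of this event is thus at most $(4K)^{2N}\rho^{N\sigma(\omega-t)}$. Since
\[
\nu+\sigma(\omega-t)\le2\omega-\zeta^2\le-\zeta^2/2,
\]
the union bound gives conditional error probability $O(\rho^{-1})$, uniformly in the fading. The ensemble average of the sum of the two error probabilities is therefore $\dotleq\rho^{-(d-4\zeta)}$, and some pair of codebooks does as well.
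\end{IEEEproof}

\subsubsection*{Discussion}
Decoding a state-dependent number of interfering layers is the idea of \cite{RPV}. The noisy side information in the converse follows \cite{ETW,TT,RPV}. The picture of signal levels comes from deterministic models \cite{BT}, which were applied to ergodic fading without transmit CSI in \cite{ZG}.

\subsection{Large and small diversity orders}
From now on, $\delta=m-\alpha=1-\alpha-d$. In the following two ranges the classical schemes suffice. The equal-rate values are in \cite{RV}, and the region in (a) is that of joint decoding \cite{AB}.

\begin{proposition}\label{pr:easy}
The region $\cR(d)$ is given by $0\le r_i\le m$ together with
\begin{itemize}
\item[(a)] $r_1+r_2\le(m+\alpha)/2$, if $d\ge1-\alpha$;
\item[(b)] $r_1+r_2\le2\delta$, if $d\le1-2\alpha$.
\end{itemize}
\end{proposition}

\begin{IEEEproof}
(a) For necessity, take $s=(\alpha-m)/2$ and $t=(m+\alpha)/2$ in \eqref{P}. For sufficiency, take $f_i(x)=\min\{x^+,r_i\}$. Each bracket in \eqref{P} is at most $t$. If both are positive, their sum is at most $r_1+r_2+t-\max\{m+s,\alpha-s\}\le t$.

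(b) Here $\delta\ge\alpha$. Taking $s=0$ and $t=\alpha$ gives
\[
r_i+f_j(\alpha)\le\alpha+f_i(\delta)\le\delta+f_i(\alpha).
\]
Adding the two versions proves necessity. For sufficiency, it is enough to reach $(m,\delta-\alpha)$. Take $f_1(x)=\min\{x^+,m\}$ and $f_2(x)=\min\{(x-\alpha)^+,\delta-\alpha\}$. For $i=1$, the second bracket vanishes. For $i=2$, the first bracket vanishes when $t\le\alpha$, and the second is constant for $t\ge\alpha$.
\end{IEEEproof}

\subsection{The intermediate range}
It remains to treat $d\ge0$ with $1-2\alpha<d<1-\alpha$, that is, $0<\delta<\alpha$. In this range we write
\begin{equation}\label{not}
L=\alpha-\delta,\qquad S=\min\{d,L/2\},\qquad p=r_1+r_2-m,\qquad\theta=\delta-p .
\end{equation}
Pairs with $p\le0$ are already known to lie in $\cR(d)$. For the others, only the $S$ levels of each profile just above depth $\alpha$ need to be designed.

\begin{lemma}\label{le:red}
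Let $\vr\ge\mathbf 0$ and $p\ge0$. Then $\vr\in\cR(d)$ if and only if there are $\theta_1,\theta_2\in[0,\theta]$ and profiles $\phi_1,\phi_2$ such that, with $\Delta_j=\alpha-r_j+\theta_i-\theta_j$,
\begin{align}
\phi_i(L-2s)&\le\phi_j(s)+\Delta_j-s,\tag{A}\label{A}\\
\phi_i(v)+\phi_j(v+\delta+2s)&\le\phi_j(s)+v+s+\theta_i\tag{B}\label{B}
\end{align}
for all $s\in[0,S]$ and $v\ge0$.
\end{lemma}

\begin{IEEEproof}
Given $f_1,f_2$, put $\phi_i(v)=f_i(\alpha)-f_i(\alpha-v^+)$ and $\theta_i=\delta-r_i+f_i(\alpha)$. Then $\theta_i\ge0$ by the Lipschitz property. With $s=0$ and $t=\alpha$, condition \eqref{P} gives $f_i(\alpha)\le m-r_j$, that is, $\theta_i\le\theta$. With $t=\delta+s+v$, condition \eqref{P} becomes \eqref{B}. Finally, \eqref{A} is \eqref{B} at $v=L-2s$, because $\phi_j(\alpha)=r_j-\delta+\theta_j$.

For the other direction, replace $\phi_i(v)$ by $\phi_i(\min\{v,S\})$. This preserves \eqref{A} and \eqref{B}. Put $F_i=r_i-\delta+\theta_i$, so that
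\[
F_i=\Delta_j+p+\theta_j,\qquad F_j=L+\theta_i-\Delta_j .
\]
Applying \eqref{A} at $s=0$ and at $s=S$ gives
\begin{equation}\label{Fb}
0\le F_j-\phi_j(S)\le L+\theta_i-S\le\alpha-S .
\end{equation}
Define $f_i=0$ on $(-\infty,0]$ and
\begin{equation}\label{ext}
f_i(x)=\begin{cases}\min\{x,\,F_i-\phi_i(\alpha-x)\},&0\le x\le\alpha,\\ \min\{F_i+x-\alpha,\,r_i\},&x\ge\alpha.\end{cases}
\end{equation}
By \eqref{Fb}, this is a profile with $f_i(\alpha-s)=F_i-\phi_i(s)$ for $0\le s\le S$. It equals $r_i$ for $x\ge m$.

Fix $s\in[0,d]$. Write $x=m+s-t$ and $y=\alpha-s-t$, and let $D(t)$ be the left side of \eqref{P} minus $t$. Where $f_i(x)=r_i$, we have $D\le0$. On the rest of the range $x\ge\alpha$, the function $D$ is nondecreasing in $t$. Where $y\le0$, it is nonincreasing. It therefore suffices to check $x=\alpha-v$ with $0\le v\le(L-2s)^+$.

If $s>S$, then $S=L/2$ and $v=0$. In this case \eqref{Fb} gives $D\le f_j(\alpha-S)-S-\theta_i\le0$. If $s\le S$, then $y=L-2s-v\ge0$, and there are three cases.
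\begin{itemize}
\item If $f_i(x)=x$, then $D\le r_i+F_j-m=\theta_j-\theta\le0$.
\item If $f_i(x)=F_i-\phi_i(v)$ and $f_j(y)=y$, then $D=\phi_i(v)-\phi_j(s)-\Delta_j+s\le0$ by \eqref{A}.
\item If $f_i(x)=F_i-\phi_i(v)$ and $f_j(y)=F_j-\phi_j(\alpha-y)$, then $D\le0$ is \eqref{B}.
\end{itemize}
\end{IEEEproof}

We record two identities,
\begin{equation}\label{id}
\Delta_1+\Delta_2=L-p,\qquad m-r_1=\delta+\Delta_1+\theta_1-\theta_2 .
\end{equation}
At $s=\min\{S,L/3\}$ we have $L-2s\ge s$. Adding the two versions of \eqref{A} there, and recalling that $\theta\ge0$, shows that every $\vr\in\cR(d)$ satisfies
\begin{equation}\label{sum}
p\le\delta,\qquad p\le L-2\min\{S,L/3\}.
\end{equation}

\section{Optimal DMT for Equal Multiplexing Rates}

\begin{theorem}\label{th:sym}
Let $0<\alpha\le2/3$. Then
\[
d^*(r,r)=\begin{cases}
\min\{1-r,\;1+\alpha-4r\},&0<r\le\frac\alpha2,\\[2pt]
\min\{1-\frac\alpha2-r,\;1+\alpha-3r,\;d_1(r),\;d_2(r)\},&\frac\alpha2\le r\le\min\{\alpha,\frac12\},\\[2pt]
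(\max\{\alpha,1-\alpha\}-r)^+,&r\ge\min\{\alpha,\frac12\},
\end{cases}
\]
where
\begin{align*}
d_1(r)&=\max\Big\{\frac{3+\alpha-6r}{4},\;1+\frac{\alpha-15r}{8}\Big\},\\
d_2(r)&=\max\Big\{\frac{5-8r}{6},\;1-\frac{2\alpha+16r}{11}\Big\}.
\end{align*}
\end{theorem}

\begin{IEEEproof}
We compute $r^*(d)=\max\{r:(r,r)\in\cR(d)\}$ and then invert. By Proposition~\ref{pr:easy}, $r^*=\min\{1-d,(1+\alpha-d)/4\}$ for $d\ge1-\alpha$, and $r^*=1-\alpha-d$ for $d\le1-2\alpha$.

In the intermediate range we may assume $r\ge m/2$. Put $q=\alpha-r$ and $\epsilon=q-L/3$, so that
\[
\theta=2q+\delta-L,\qquad q+\theta=3\epsilon+\delta .
\]
Average \eqref{A} and \eqref{B} over the two users. By Lemma~\ref{le:red}, $(r,r)\in\cR(d)$ if and only if $\theta\ge0$ and some profile $\phi$ satisfies
\begin{align}
\phi(L-2s)&\le\phi(s)+q-s,\label{As}\\
\phi(v)+\phi(v+\delta+2s)&\le\phi(s)+v+s+\theta\label{Bs}
\end{align}
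for $s\in[0,S]$ and $v\ge0$.

Suppose first that $d\le\alpha-1/2$, which is equivalent to $S\le L/3$. Then \eqref{sum} requires $\theta\ge0$ and $q\ge S=d$. Under these conditions $\phi=0$ works. Hence $r^*=\min\{1-\alpha/2-d,\alpha-d\}=\alpha-d$.

Now let $L/3<S\le L/2$. We claim that $(r,r)\in\cR(d)$ if and only if
\begin{gather}
\theta\ge0,\qquad\epsilon\ge0,\label{C1}\\
\epsilon\ge\min\{(S-\delta)/6,\;(L-2\delta)/15\},\label{C2}\\
2q+\theta\ge(L+S)/2.\label{C3}
\end{gather}
Write $s_1=(L-S)/2\in[0,S]$.

\emph{Necessity.} Condition \eqref{C1} is \eqref{sum}. If $S\le\delta$, it implies \eqref{C2}. If $S>\delta$, put $t=\min\{S,(2L+\delta)/5\}>\delta$ and $s=(t-\delta)/2$. Then $s\le L-2t$. Using \eqref{Bs} with $v=0$, monotonicity, and \eqref{As} at $t$, we get
\[
\phi(t)-s-\theta\le\phi(s)\le\phi(L-2t)\le\phi(t)+q-t .
\]
Hence $t-s\le3\epsilon+\delta$, or $\epsilon\ge(t-\delta)/6$. This is \eqref{C2}.

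If $s_1>\delta$, then $\theta\ge0$ gives $2q\ge L-\delta>(L+S)/2$, and \eqref{C3} follows. If $s_1\le\delta$, then $\phi(s_1)\le\phi(\delta)\le\theta$ by \eqref{Bs}. Applying \eqref{As} at $S$ and at $s_1$ gives
\[
S-q\le\phi(S)\le\phi(s_1)+q-s_1\le\theta+q-s_1,
\]
which is again \eqref{C3}.

\emph{Sufficiency.} Assume \eqref{C1}--\eqref{C3}. We need two consequences:
\begin{equation}\label{cons}
S-\delta\le\tfrac{15}{2}\epsilon,\qquad (S-\delta)/2-3\epsilon\le\theta .
\end{equation}
The first follows from \eqref{C1}, \eqref{C2}, and $L\ge2S$. For the second, \eqref{C3} reads $2\theta\ge\delta-s_1$, and $3\epsilon=(3\theta+L-3\delta)/2$. Therefore
\[
\theta+3\epsilon\ge2\theta+(L-3\delta)/2\ge(S-\delta)/2 .
\]

Consider the three lines
\[
\ell_1(t)=\frac{t+2S-L}{5},\qquad \ell_2(t)=\frac{t+2S}{3}-q-\epsilon,\qquad \ell_3(t)=\frac{3t+2S}{5}-q .
\]
For $0\le t\le S$, define
\begin{equation}\label{phi}
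\phi(t)=\max\Big\{\ell_3(t),\;\min\big\{\theta,\,\max\{0,\ell_1(t),\ell_2(t)\}\big\}\Big\},
\end{equation}
and extend $\phi$ by constants on both sides. On $[0,S]$ we have $\ell_1(t)\le t/5$ and
\begin{equation}\label{order}
\ell_3(t)\le\ell_2(t)+\epsilon\le t/3 .
\end{equation}
Thus $\phi$ is a profile with Lipschitz constant $3/5$, and $\phi(v)\le v/3$ for $v\ge0$.

We check \eqref{Bs} first. Its left side is at most $v/3+3v/5+\phi(\delta+2s)$, so it suffices to treat $v=0$. Put $t=\min\{\delta+2s,S\}$. The inner minimum in \eqref{phi} is at most $\theta$, so we need only show that
\[
W:=\ell_3(t)-s-\theta=\frac{3t+2S}{5}-s-\delta-3\epsilon\le\phi(s).
\]
From $s\ge(t-\delta)/2$ and $t\le S$ we get $W\le(S-\delta)/2-3\epsilon$. If $\epsilon\ge(S-\delta)/6$, then $W\le0$. Otherwise $\epsilon\ge(L-2\delta)/15$, and $t\le\delta+2s$ gives
\[
W\le\frac{s+2S-2\delta}{5}-3\epsilon\le\ell_1(s).
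\]
Also $W\le\theta$ by \eqref{cons}. Hence $W\le\min\{\theta,\ell_1(s)\}\le\phi(s)$.

We turn to \eqref{As}. Its right side $Q(s)=\phi(s)+q-s$ is nonincreasing, and its left side is constant for $s\le s_1$. So let $s\in[s_1,S]$, and put $t=L-2s\in[0,S]$ and $X=\theta+q-s$. We have
\[
\ell_3(s)+q-s=\ell_1(t)=\tfrac25(S-s),\qquad \ell_2(s)+q-s=\ell_2(t)+\epsilon .
\]
By \eqref{phi}, it follows that
\begin{equation}\label{Q}
Q(s)\ge\ell_1(t)\ge0,\qquad Q(s)\ge\min\{X,\;\ell_2(t)+\epsilon\}.
\end{equation}
Condition \eqref{C3} gives $X\ge S-q-(S-t)/2\ge\ell_3(t)$. With \eqref{order} and \eqref{Q}, this shows $Q(s)\ge\ell_3(t)$. Next, by \eqref{cons},
\[
\tfrac49X+\tfrac59\ell_1(t)-\ell_2(t)=\tfrac49\Big(\tfrac{15}{2}\epsilon-(S-\delta)\Big)\ge0 .
\]
So $\max\{X,\ell_1(t)\}\ge\ell_2(t)$, and \eqref{Q} gives $Q(s)\ge\ell_2(t)$. Altogether,
\[
Q(s)\ge\max\{0,\ell_1(t),\ell_2(t),\ell_3(t)\}\ge\phi(t).
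\]
This proves the claim.

\emph{Evaluation.} Given $\epsilon\ge0$, we may replace $S$ by $d$ in \eqref{C2}. Indeed, $(L/2-\delta)/6\ge(L-2\delta)/15$ whenever these numbers are nonnegative. Substituting $\delta=1-\alpha-d$ and $L=2\alpha+d-1$ into \eqref{C1}--\eqref{C3}, we obtain
\begin{multline}\label{rstar}
r^*(d)=\min\Big\{1-\frac\alpha2-d,\;\frac{1+\alpha-d}{3},\;\max\Big\{\frac{3+\alpha-4d}{6},\frac{8+\alpha-8d}{15}\Big\},\\
\max\Big\{\frac{5-6d}{8},\frac{11-2\alpha-11d}{16}\Big\}\Big\}
\end{multline}
for $\max\{1-2\alpha,\alpha-1/2\}<d<1-\alpha$. At the two ends of this interval, \eqref{rstar} takes the values $\min\{\alpha,1/2\}$ and $\alpha/2$. Thus $r^*$ is continuous and strictly decreasing on $[0,1)$. By Theorem~\ref{th:var}, $d^*(r,r)$ is its inverse, extended by zero, which is the stated formula.
\end{IEEEproof}

\begin{remark}
For $\alpha\le1/2$ we always have $S=L/2$, and the middle range of Theorem~\ref{th:sym} consists of four segments:
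\[
d^*(r,r)=\begin{cases}
1-\alpha/2-r,&\alpha/2\le r\le7\alpha/10,\\
1-(2\alpha+16r)/11,&7\alpha/10\le r\le27\alpha/37,\\
1+(\alpha-15r)/8,&27\alpha/37\le r\le7\alpha/9,\\
1+\alpha-3r,&7\alpha/9\le r\le\alpha.
\end{cases}
\]
\end{remark}

\begin{remark}
For $\alpha<2/3$ and $\max\{1-7\alpha/5,\alpha-1/2\}<d<1-\alpha$, the best two-message rate computed in \cite{RV} is $\max\{(3-\alpha-3d)/4,\alpha-d\}$. The optimal rate \eqref{rstar} is strictly larger throughout this range.
\end{remark}

\section{Optimal DMT for Unequal Multiplexing Rates}
Throughout this section, $d$ lies in the intermediate range and we use the notation \eqref{not}.

\subsection{Moderate interference and two ranges of weak interference}
\begin{theorem}\label{th:stair}
Suppose that $\alpha\ge2/3$, or $d\le\alpha-1/2$, or $d\ge1-8\alpha/7$. Put
\[
Z=\min\{1-\alpha,\,m/2\},\qquad n=\lfloor\log(Z/\delta)\rfloor .
\]
Then $\cR(d)$ is the set of $\vr\ge\mathbf 0$ satisfying
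\begin{align}
r_1+r_2&\le\min\big\{2-\alpha-2d,\;2\max\{\alpha-d,(1+\alpha-d)/3\}\big\},\label{T1}\\
(n+2)r_i+(n+1)r_j&\le(n+2)m,\label{T2}\\
(n+3)r_i+(n+2)r_j&\le(n+3)m+2\delta-2^{-n}Z.\label{T3}
\end{align}
These inequalities are necessary for every $d$ in the intermediate range. For $\alpha\ge2/3$, we have $Z=1-\alpha$, and the right side of \eqref{T1} is $2-\alpha-2d$.
\end{theorem}

\begin{IEEEproof}
All the inequalities hold when $p\le0$, and \eqref{T1} restates \eqref{sum}. So assume $0\le p\le\delta$. Define $G$ on $[\delta,\infty)$ by
\[
G(z)=kp+(2^{-k}z-2\delta+p)^+,\qquad2^k\delta\le z\le2^{k+1}\delta,\quad k=0,1,\dots
\]
This function is continuous and nondecreasing, with slope at most $2^{-k}$ on the $k$th interval. It satisfies $G(\delta)=0$ and $G(2z)=G(z)+p$. Note that $Z=\delta+S$. Inequalities \eqref{T2} and \eqref{T3} together say that
\begin{equation}\label{stair}
m-r_i\ge p+G(Z).
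\end{equation}

\emph{Necessity.} Take the data of Lemma~\ref{le:red}, and put $e(z)=z-\delta-\phi_1(z-\delta)$ for $z\ge\delta$. This function is nonnegative and $1$-Lipschitz. Condition \eqref{B} with $j=1$ and $v=0$ gives
\[
e(2z)\ge e(z)+p,\qquad \delta\le z\le Z .
\]
In particular $e(2\delta)\ge p$, so $e\ge G$ on $[\delta,2\delta]$. Doubling $n$ times gives $e(Z)\ge G(Z)$. Condition \eqref{A} at $s=S$ gives $\Delta_1\ge S-\phi_1(S)=e(Z)$. By \eqref{id},
\[
m-r_1\ge\delta-\theta+G(Z)=p+G(Z).
\]
The same argument applies to $r_2$.

\emph{Sufficiency.} By convexity and symmetry, it is enough to reach the corner
\begin{equation}\label{corner}
r_1=m-p-G(Z),\qquad r_2=2p+G(Z).
\end{equation}
The profile $\psi(v)=v-G(\delta+v)$, $v\ge0$, satisfies $\psi(\delta+2s)=\psi(s)+s+\theta$. Choose
\[
\theta_1=0,\qquad\theta_2=\theta,\qquad\phi_1(v)=\psi(\min\{v,S\}),\qquad\phi_2=0 .
\]
Then $\Delta_1=G(Z)$ and $\Delta_2=L-p-G(Z)$. Both versions of \eqref{B} follow from the Lipschitz property and the identity for $\psi$. For $j=1$, condition \eqref{A} reads $G(\delta+s)\le G(Z)$, which is true. It remains to prove
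\begin{equation}\label{left}
\phi_1(L-2s)\le L-p-G(Z)-s,\qquad0\le s\le S .
\end{equation}

If $d\le\alpha-1/2$, then $S\le L/3$ and \eqref{sum} gives $p\le L-2S$. Since $\phi_1\le S-G(Z)$, \eqref{left} follows.

If $\alpha\ge2/3$, then $\alpha\ge2Z$, and
\[
G(\alpha-2s)\ge G(2(Z-s))=G(Z-s)+p\ge G(Z)-s+p .
\]
Since $\phi_1(L-2s)\le\psi(L-2s)=L-2s-G(\alpha-2s)$, \eqref{left} follows.

If $d\ge1-8\alpha/7$, then $L\ge6\delta$. Put $t=\min\{L-2s,S\}$, so that $s\le(L-t)/2$. It suffices to show that
\[
t/2-G(\delta+t)+G(\delta+L/2)+p\le L/2,\qquad0\le t\le L/2 .
\]
The left side is nondecreasing in $t$ except on $[\theta,\delta]$, where it decreases. So its maximum is at $t=L/2$ or $t=\theta$. At $t=L/2$ it equals $L/4+p\le L/2$. At $t=\theta$, use $G(4\delta)=2p$ to bound it by $\theta/2+3p+L/2-3\delta\le L/2$.
\end{IEEEproof}

\subsubsection*{Discussion}
The stronger user has to leave room $p$ in every dyadic window of signal levels that the fading can expose. The number of such windows, about $n$, grows without bound as $d$ approaches $1-\alpha$. Theorem~\ref{th:stair} and Proposition~\ref{pr:easy}(a) cover all $d$ when $2/3\le\alpha<1$.

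\subsection{Weak interference at low diversity orders}
The condition $S\le\delta$ is equivalent to $d\le\max\{(1-\alpha)/2,1-4\alpha/3\}$. The subcase $S\le L/3$ is covered by Theorem~\ref{th:stair}. The next theorem therefore completes the description outside the band \eqref{band}.

\begin{theorem}\label{th:inf}
Suppose $L/3<S\le\delta$. Put $V=S-L/3$ and
\[
c_k=\tfrac23V(1-4^{-k})-k(L/3-p),\qquad\Gamma=\sup_{k\ge0}c_k,
\]
where $k$ runs over the nonnegative integers. A pair $\vr\ge\mathbf 0$ with $p\ge0$ lies in $\cR(d)$ if and only if $p\le L/3$ and
\begin{equation}\label{inf}
m-\max\{r_1,r_2\}\ge p+\max\{\Gamma,\;S-\theta\}+\max\{\Gamma,\;2S-L+p-\theta\}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
By \eqref{sum}, we may assume $p\le L/3$. Then $0\le\Gamma\le2V/3$, $V\le\theta$, and $V\le L/6$. We may take the $\phi_i$ in Lemma~\ref{le:red} to be constant beyond $S$. Since $S\le\delta$, condition \eqref{B} is then equivalent to $\phi_j(S)\le\theta_i$. We claim that suitable profiles exist if and only if
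\begin{equation}\label{fin}
\Delta_j\ge\Gamma,\qquad\theta_j\ge\Gamma,\qquad\Delta_j+\theta_i\ge S .
\end{equation}

Let $s_0=S$ and $s_{l+1}=(L-s_l)/2$, so that $s_l=L/3+V(-1/2)^l\in[s_1,S]$. Then
\[
c_k=s_0+\dots+s_{2k-1}-k(\Delta_1+\Delta_2).
\]
Condition \eqref{A} gives $\phi_j(s_0)\ge s_0-\Delta_j$ and $\phi_j(s_{l+1})\ge\phi_i(s_l)+s_{l+1}-\Delta_j$. By induction,
\begin{equation}\label{pts}
\phi_j(s_{2k})\ge c_k+s_{2k}-\Delta_j,\qquad\phi_j(s_{2k+1})\ge c_{k+1},\qquad k\ge0 .
\end{equation}
Together with $\phi_j(t)\le\min\{t,\theta_i\}$ for $t\in[0,S]$, this proves \eqref{fin}.

Conversely, assume \eqref{fin}. For each constraint $\phi_j(x)\ge y$ in \eqref{pts}, form the function $t\mapsto y-(x-t)^+$. Let $\phi_j$ be the supremum of zero and all these functions. We always have $y\le x$, because $c_k\le\Delta_j$ and $c_k\le2V/3\le s_1$. Hence $\phi_j$ is a profile. We also have $y\le\theta_i$, because $c_k+s_{2k}\le S$ and $c_k\le\Gamma$. Hence \eqref{B} holds.

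To check \eqref{A}, take one of the functions that define $\phi_i$, with $x=s_l$. Then
\[
y-\big(s_l-(L-2s)\big)^++s-\Delta_j=(y+s_{l+1}-\Delta_j)-|s-s_{l+1}|\le\phi_j(s),
\]
since $(s_{l+1},\,y+s_{l+1}-\Delta_j)$ is one of the points that define $\phi_j$. For the zero function, the point $(S,S-\Delta_j)$ gives $s-\Delta_j\le\phi_j(s)$. The claim follows.

It remains to minimize $m-r_1=\delta+\Delta_1+\theta_1-\theta_2$ for fixed $p$. From \eqref{fin}, \eqref{id}, and $\theta_2\le\theta$, we get
\[
\Delta_1\ge\max\{\Gamma,S-\theta\},\qquad\theta_1\ge\max\{\Gamma,S-\Delta_2\}\ge\max\{\Gamma,2S-L+p-\theta\}.
\]
This proves that \eqref{inf} is necessary. Now take $\theta_2=\theta$, and set $\Delta_1$ and $\theta_1$ equal to these lower bounds. Then $\Gamma\le\theta_1\le\theta$, because $2S-L+p\le2V\le2\theta$. Also $\Delta_2\ge L-p-S\ge V\ge\Gamma$. Finally, $\Delta_2+\theta_1\ge S$: the left side is at least $L-p\ge S$ if $\Delta_1=\Gamma$, and at least $S$ if $\Delta_1=S-\theta$. So \eqref{fin} holds, and the corner with equality in \eqref{inf} is reached. Convexity and symmetry finish the proof.
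\end{IEEEproof}

\begin{remark}
As a function of $p$, $\Gamma$ has infinitely many breakpoints, which accumulate at $L/3$. If $\delta-S>V/3$, the last maximum in \eqref{inf} equals $\Gamma$ near $p=L/3$. The region $\cR(d)$ then has infinitely many edges. An example is $\alpha=1/2$, $d=1/4$.
\end{remark}

\section{Suboptimality of the Two-Message Scheme}
Let $d^{FS}(\vr)$ be the DMT of the fixed-power-split scheme of \cite{AB}. It is the larger of the outage exponent of joint decoding and the best outage exponent of the two-message scheme over all rate and power splits.

\begin{proposition}\label{pr:hk}
Let $2/3\le\alpha<1$ and $0\le d<1-\alpha$. If
\begin{equation}\label{viol}
r_1+r_2>1-d\quad\text{and}\quad3r_1+2r_2>4-\alpha-5d,
\end{equation}
then $d^{FS}(\vr)\le d$. Consequently, for $(1-\alpha)/2<d<1-\alpha$ and $0<p\le\delta$, the corner \eqref{corner} satisfies $d^{FS}(\vr)<d^*(\vr)$.
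\end{proposition}

\begin{IEEEproof}
Since $r_1+r_2>m>\alpha$, joint decoding has exponent at most $(1-r_1-r_2)^+\le d$ \cite[Theorem~1]{AB}. Suppose that a two-message scheme has outage exponent greater than $d$. Let its private messages have powers $\rho^{-w_i}$ and multiplexing rates $u_i$.

Write $a$ and $b$ for the exponents of the direct and cross links at receiver $i$. Avoiding the outage events $\mathcal O_{i1}$, $\mathcal O_{i4}$, and $\mathcal O_{i6}$ of \cite[Section~III]{AB} requires, respectively,
\begin{align}
u_i&\le\big(a-w_i-(b-w_j)^+\big)^+,\label{H1}\\
u_i+r_j-u_j&\le\max\{a-w_i,\,b\},\label{H2}\\
r_i+r_j-u_j&\le\max\{a,b\}-(b-w_j)^+.\label{H3}
\end{align}
These must hold at $(a,b)=(m,\alpha)$ and at $(a,b)=(1,\alpha-d)$, since each of these states has probability $\doteq\rho^{-d}$.

Put $x=(\alpha-w_2)^+$. At $(m,\alpha)$, \eqref{H3} with $i=1$ gives $u_2\ge p+x>0$. Then \eqref{H1} with $i=2$ gives $(\alpha-w_1)^+\le\delta-p$, and \eqref{H1} with $i=1$ gives $u_1\le2\delta-p$. At $(1,\alpha-d)$, \eqref{H2} with $i=2$ gives
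\[
r_1-u_1\le\max\{1-\alpha+x,\;\alpha-d\}-p-x\le\alpha-d-p,
\]
where we used $\alpha-d\ge1-\alpha$. Adding the last two bounds yields $m-r_1\ge2p+d-\delta$. This is $3r_1+2r_2\le4-\alpha-5d$, contrary to \eqref{viol}.

If $d>(1-\alpha)/2$, then $Z>2\delta$, and so $G(Z)<p+Z-2\delta=p+d-\delta$. The corner \eqref{corner} therefore satisfies \eqref{viol}. Both inequalities are strict, so they also hold for some $d'<d$. Hence $d^{FS}(\vr)\le d'<d\le d^*(\vr)$.
\end{IEEEproof}

\section*{Numerical results}
Table~\ref{tab} lists equal rates for $\alpha=1/2$. The value $11/30$ shows that the numerical outer bound $0.3667$ of \cite{RV} is tight to the digits reported.

\begin{table}[h]
\centering
\caption{Largest common multiplexing rate for $\alpha=1/2$.}\label{tab}
\begin{tabular}{l|ccc}
Diversity order $d$&$1/3$&$3/8$&$2/5$\\\hline
Two messages \cite{RV}&$3/8$&$11/32$&$13/40$\\
Three messages \cite{RV}&--&$55/152$&--\\
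Optimal (Theorem~\ref{th:sym})&$7/18$&$11/30$&$7/20$
\end{tabular}
\end{table}

For $d=3/8$, the optimal profile is obtained from \eqref{phi} and \eqref{ext}. Measured in units of $1/8$, it has slopes $1,\,0,\,\frac35,\,0,\,\frac15,\,1$ between the breakpoints $0,\,\frac{49}{30},\,\frac52,\,3,\,\frac{10}{3},\,4,\,\frac{73}{15}$, and is constant afterwards. Its total is $\frac{44}{15}\cdot\frac18=\frac{11}{30}$.

For moderate interference, take $\alpha=2/3$ and $\vr=(1/2,1/3)$. Theorem~\ref{th:stair} gives $d^*(\vr)=1/4$, whereas Proposition~\ref{pr:hk} gives $d^{FS}(\vr)\le7/30$.

\section{Conclusions}
The optimal DMT of the symmetric two-user Rayleigh fading IC without transmit CSI is now known explicitly for equal rates at every interference level, and for all rate pairs when $\alpha\ge2/3$. Two messages per user do not suffice in general under either weak or moderate interference. What remains is to solve the system of Lemma~\ref{le:red} explicitly for unequal rates when $\alpha<2/3$ and $d$ lies in the band \eqref{band}.

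\end{document}
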